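\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Rset{{\mathbb R}}
\def\Eset{{\mathbb E}}
\def\Mscr{{\cal M}}
\def\Qscr{{\cal Q}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cuts of symmetric cubillages and Levi's lemma in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove the conjecture of Bergold, Felsner and Scheucher that every even rank $r\ge4$ contains a signotope which is not 2-extendable. The examples are symmetric cubillages of cyclic zonotopes, and they can be chosen so that no pseudohyperplane of any kind passes through the two prescribed points. We also show that the two-point extension lemma of Levi fails for uniform oriented matroids of every rank $r\ge 4$.
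\end{abstract}

\section{Introduction}

Levi~\cite{Levi} proved in 1926 that any two points in an arrangement of pseudolines lie on a common pseudoline, either an old one or one that can be added. In dimension three this breaks down. Goodman and Pollack~\cite{GP} found an arrangement of pseudoplanes with three points that no extending pseudoplane contains, and Richter-Gebert~\cite{RG} found one with two such points. Bergold, Felsner and Scheucher~\cite{BFS} record the two-point problem in higher dimensions as open, and study it for \emph{signotopes}, the elements of the higher Bruhat orders of Manin and Schechtman~\cite{MS}. They prove that every signotope of odd rank is \emph{2-extendable}: one can add an element through any two vertices with disjoint labels. With a SAT solver they found counterexamples in ranks $4,6,8,10,12$, and they conjectured that counterexamples exist in all even ranks $r\ge4$ \cite[Conjecture~1.4]{BFS}.

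In this paper we settle both questions. We prove the conjecture in a stronger form, in which the added element may be an arbitrary pseudohyperplane and the result need not be a signotope. For arrangements that are not signotopes we obtain counterexamples in all ranks $r\ge4$, odd ones included.

We borrow some notions from the work of Danilov, Karzanov and Koshevoy~\cite{DKK} on higher Bruhat orders of types B and C. They view signotopes as \emph{cubillages}, take those that are invariant under the reversal of colors, and slice them in two ways. The first is by a color: its possible positions are governed by a natural order on the cubes, taken in the direction of that color \cite[Sect.~8]{DKK}. The second is by the axis of symmetry, which belongs to no color and nevertheless meets the cubillage in a cubillage of smaller dimension \cite[Sect.~9]{DKK}. We extend the first description to arbitrary pseudohyperplanes, and one of our steps bears some resemblance to the second. Namely, when the colors are dense, a pseudohyperplane that does not behave like a color forces a symmetry of the heights defining the cubillage; in dimension three this is a color involution. We assemble a cubillage from several layers whose heights have no common symmetry of this sort. Joining two of its cubes then requires a real root of a polynomial of degree $r-2$, which explains the role of parity.

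Section~\ref{sec:prel} collects the facts we need and defines \emph{cuts}, our name for extending pseudohyperplanes. Section~\ref{sec:layers} constructs the layered cubillages. Section~\ref{sec:chains} shows that a cut is linear within each layer, and Section~\ref{sec:sym} compares different layers.

The main results are in the last three sections. Section~\ref{sec:main} proves the strong form of the conjecture, with examples that belong to the higher Bruhat orders of type~C. It also shows that in odd rank two points cannot be replaced by three. Section~\ref{sec:om} treats uniform oriented matroids of arbitrary rank. These proofs use compactness, so in Section~\ref{sec:small} we add a direct proof of the conjecture with fewer than $4r^2$ elements.

\section{Preliminaries. Cubillages and their cuts}\label{sec:prel}

Throughout, $d\ge2$ is the dimension and $r=d+1$ is the rank. For cubillages see~\cite{survey}, and for oriented matroids see~\cite{OM}.

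Let $V$ be the space of real polynomials in $t$ of degree at most $d-1$. For $f\in V$ we denote the coefficient of $t^{d-1}$ by $f(\infty)$. For $\theta\in\Rset\cup\{\infty\}$ let $\xi(\theta)\in V^*$ be the functional $f\mapsto f(\theta)$. Let $E$ be a finite set of at least $d$ \emph{colors}, ordered by distinct real \emph{abscissas} $t_e$. The \emph{guiding vectors} $\xi(t_e)=(1,t_e,\ldots,t_e^{d-1})$ generate a cyclic zonotope, and a \emph{cubillage} is a fine zonotopal tiling of it. Each $d$-subset of $E$ spans exactly one tile, so we call such subsets \emph{cubes}. For $X\subseteq E$ put $\omega_X(t)=\prod_{e\in X}(t-t_e)$; we use the same notation for tuples of reals.
\medskip

\noindent\textbf{Signotopes.}
A \emph{signotope} of rank $d+1$ is a function $s$ from the $(d+1)$-subsets of $E$ to $\{+,-\}$ such that, for every $(d+2)$-set $G$, the sign $s(G-e)$ changes at most once as $t_e$ increases. Signotopes of rank $d+1$ are in bijection with cubillages of dimension $d$, and we identify the two \cite{KV,zieg,FW}. Restricting $s$ to a subset of colors is called \emph{reduction}. We use the following fact from~\cite{MS,zieg}. Suppose that the cubes are linearly ordered so that, for each $(d+1)$-set $F$, the cubes $F-e$ appear in increasing or in decreasing order of $t_e$. Then the function recording which case occurs is a signotope.

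Suppose $E$ has an involution $e\mapsto e^\circ$ with $t_{e^\circ}=-t_e$. A cubillage is \emph{symmetric} if $s(F^\circ)=s(F)$ for all $F$. When $|E|=2m$, these cubillages form the higher Bruhat order $\mathbf C(m,d)$ of~\cite{DKK}.

A cubillage $\Qscr$ defines a uniform oriented matroid $\Mscr(\Qscr)$ of rank $d+1$ on $E\cup\{g\}$, where $g$ is the hyperplane at infinity. Its chirotope is $s$ on increasing tuples of colors, and $+$ on increasing tuples followed by $g$. It is a one-element lifting of the configuration of guiding vectors. Up to sign, its cocircuits are the $Y_D$ with $|D|=d$ and the $Y_A$ with $|A|=d-1$, where
\begin{align*}
 Y_D(e)&=s(D\cup e)\sgn\omega_D(t_e), & Y_D(g)&=+,\\
 Y_A(e)&=-\sgn\omega_A(t_e), & Y_A(g)&=0 .
\end{align*}
So the cubes are the finite vertices of an arrangement of pseudohyperplanes. The cubes containing a $(d-1)$-set $A$ form the \emph{tunnel} of $A$. They lie on a pseudoline of the arrangement, which we direct \emph{forward} from $-Y_A$ to $Y_A$. Thus $A\cup e$ precedes $A\cup e'$ if and only if $Y_{A\cup e'}(e)=Y_A(e)$.
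\medskip

\noindent\textbf{Cuts.}
A \emph{cut} of $\Qscr$ is a rank-preserving extension of $\Mscr(\Qscr)$ by one element $p$ that is not a loop. It is determined by the signs $\sigma(D)=Y_D(p)$ and $\tau(A)=Y_A(p)$ in $\{-,0,+\}$. The cut \emph{passes through} $D$ if $\sigma(D)=0$. A cut of $\Qscr$ restricts to a cut of each reduction.

Las Vergnas' criterion \cite[Theorem~7.1.8]{OM} says that an odd sign function on the cocircuits defines an extension if and only if the following holds on the cycle of cocircuits vanishing on any flat of corank two. Either the function is zero, or it is $+$ on an arc and $-$ on the opposite arc, and these two arcs cover the cycle except possibly for one antipodal pair of zeros.

A \emph{step} $D\to D'$ joins two distinct cubes of the tunnel of some $A$. Call it \emph{ascending} if it goes forward and $\tau(A)=+$, or backward and $\tau(A)=-$. Call it \emph{neutral} if $\tau(A)=0$. Every cut has three properties.
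\begin{itemize}
\item[(C1)] A neutral step preserves $\sigma$. If $D\to D'$ is ascending and $\sigma(D)\ge0$, then $\sigma(D')>0$.
\item[(C2)] For a $(d-2)$-set $B$, the sign $\tau(B\cup e)$ is a monotone function of $t_e$. If it vanishes twice, it vanishes identically.
\item[(C3)] If the cut passes through a cube $D$, then $\tau$ is not identically zero.
\end{itemize}
The first two are the criterion applied to the flats $A$ and $B\cup g$. If (C3) failed, $p$ would lie in all hyperplanes spanned by subsets of the basis $D\cup g$, and would be a loop. Obstructing extensions by ascending paths is the standard method for non-Euclidean oriented matroid programs, due to Edmonds, Fukuda and Mandel \cite[Sect.~10.5]{OM}.
\medskip

\noindent\textbf{Extendability.}
Following~\cite{BFS}, $\Qscr$ is \emph{$k$-extendable} if for any pairwise disjoint cubes $D_1,\ldots,D_k$ there is a signotope $\Qscr^*$ with one more color $p$, inserted at any position, such that $\Qscr^*$ reduces to $\Qscr$ and each set $D_j\cup p$ is flippable. The last condition means that changing the sign of this one set gives a signotope again.

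\begin{lemma}\label{lem:ext}
If such a $\Qscr^*$ exists, then $\Qscr$ has a cut through $D_1,\ldots,D_k$ with $\tau(A)=\sgn\omega_A(\theta)$ for all $A$, where $\theta$ is a real number different from all abscissas.
\end{lemma}

\begin{proof}
After reorienting $p$, the oriented matroid $\Mscr(\Qscr^*)$ is a cut of $\Qscr$ with the stated $\tau$ and $\theta=t_p$. Flipping $D_j\cup p$ changes only $\sigma(D_j)$. So both signs at $D_j$ satisfy Las Vergnas' criterion, and therefore zero does too. No tunnel contains two of the $D_j$, so all these signs can be made zero at once.
\end{proof}

\section{Symmetric cubillages with layers}\label{sec:layers}

From now on a color is a point $e=(t_e,y_e)$ of the plane, and $y_e$ is its \emph{height}. Comparing heights with interpolating polynomials gives the \emph{regular} cubillages; for this planar view of signotopes see~\cite{EM,Miy}. We replace the polynomials by a slightly bent family.

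Put $e^\circ=(-t_e,(-1)^dy_e)$, and $h^\circ(t)=(-1)^dh(-t)$ for a function $h$. Let
\[
 N=2d-2,\qquad h_0=0,\qquad h_k(t)=t^{k-1}\exp(-t^2)\quad(1\le k\le N).
\]
Fix a large $L>2$ and let $U_k=\bigl((3k-1)L,(3k+1)L\bigr)$ for $0\le k\le N$. We define functions $\eta_c$ depending continuously on $c\in\Rset$. For $c\in U_k$ put $\eta_c=h_k$. Interpolate linearly in $c$ between consecutive intervals, keep $\eta_c=h_N$ beyond $U_N$, and put $\eta_{-c}=\eta_c^\circ$. Set
\[
 H_c(t)=c\,t^{d-1}+\eta_c(t),\qquad\text{so that}\quad H_c^\circ=H_{-c}.
\]
Write $h[X]$ for the divided difference of $h$ on a set $X$ of $d$ reals. The derivatives $h_k^{(d-1)}$ are bounded, so the numbers $h_k[X]$ are bounded uniformly in $X$. Hence we can take $L$ so large that, for every $X$, the map $c\mapsto H_c[X]=c+\eta_c[X]$ is an increasing homeomorphism of $\Rset$.

A \emph{curve of level $c$} is the graph of a function $H_c+\phi$, where $\phi$ is a polynomial of degree at most $d-2$. Its \emph{polynomial part} is $ct^{d-1}+\phi\in V$. For $d-1$ distinct nodes $a$, let $P_ah$ be the polynomial of degree at most $d-2$ interpolating $h$ at $a$. Through a set $A$ of $d-1$ points with distinct abscissas there passes one curve $\Phi_{A,c}$ of each level. By Newton's formula,
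\[
 \Phi_{A,c}(t)=P_Ay\,(t)+H_c[A,t]\,\omega_A(t)
\]
away from the nodes. Therefore
\begin{equation}\label{eq:pencil}
 \sgn\bigl(\Phi_{A,c'}(t)-\Phi_{A,c}(t)\bigr)=\sgn\bigl((c'-c)\,\omega_A(t)\bigr).
\end{equation}
Moreover, exactly one curve $\Phi_D$ passes through any set $D$ of $d$ points with distinct abscissas. Its level $c(D)$ solves $H_c[D]=y[D]$. Both $c(D)$ and the polynomial part $f_D$ depend continuously on $D$.

Call a set of points \emph{generic} if its abscissas are distinct and no $d+1$ of its points lie on a curve.

\begin{lemma}\label{lem:cub}
A finite generic set $E$ carries a cubillage $\Qscr(E)$ with $Y_D(e)=\sgn(y_e-\Phi_D(t_e))$. Its tunnels are ordered forward by increasing level. Passing to a subset of $E$ is reduction, and $\Qscr(E)$ is symmetric if $E^\circ=E$.
\end{lemma}

\begin{proof}
Let $|F|=d+1$, let $e\ne e'$ be in $F$, and put $D=F-e$, $D'=F-e'$. Since $y_e=\Phi_{D'}(t_e)$, formula~\eqref{eq:pencil} with $A=D\cap D'$ gives
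\[
 \sgn\bigl((y_e-\Phi_D(t_e))\,\omega_D(t_e)\bigr)=\sgn\bigl((c(D')-c(D))(t_e-t_{e'})\bigr).
\]
The right side is symmetric in $e,e'$. So the left side does not depend on $e$; denote it by $s(F)$. The same identity shows that $c(F-e)$ decreases with $t_e$ if $s(F)=+$, and increases otherwise. Ordering all cubes by level, with ties broken arbitrarily, we see that $s$ is a signotope. The formula for $Y_D$ and the statement on reduction hold by definition, and the order of a tunnel follows from~\eqref{eq:pencil}. Finally, $\Phi_{D^\circ}=\Phi_D^\circ$. So the involution multiplies both $y_e-\Phi_D(t_e)$ and $\omega_D(t_e)$ by $(-1)^d$, and preserves $s$.
\end{proof}

\begin{lemma}\label{lem:dense}
There is a countable dense generic set $\Eset\subset\Rset^2$ with $\Eset^\circ=\Eset$ and no abscissa equal to zero.
\end{lemma}

\begin{proof}
We add pairs $\{e,e^\circ\}$ one at a time, taking $e$ in successive members of a countable base of the plane. It suffices to show that at each stage the forbidden points $e$ form a null set. Apart from finitely many curves and vertical lines, $e$ is forbidden only if $e$ and $e^\circ$ lie on one curve $\Phi_{A,c}$, where $A$ consists of old points. Then $e$ also lies on $\Phi_{A,c}^\circ$, which has level $-c$. For $c\ne0$ these two curves are different and have at most $d-1$ common points. By Fubini's theorem the pairs $(t_e,c)$ in question form a null set. So does its image under the locally Lipschitz map $(t,c)\mapsto(t,\Phi_{A,c}(t))$.
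\end{proof}

We fix such a set $\Eset$. A cube $D\subset\Eset$ lies in \emph{layer $k$} if $c(D)\in U_k$; in this case $\Phi_D=f_D+h_k$. By continuity, every $f\in V$ with $f(\infty)\in U_k$ is a limit of polynomials $f_D$ with $D$ in layer $k$.

A \emph{cut of $\Eset$} is a pair $(\sigma,\tau)$ that restricts to a cut of $\Qscr(E)$ for every finite $E\subset\Eset$. Each $\Qscr(E)$ has finitely many cuts, so K\H{o}nig's lemma gives the following.

\begin{lemma}\label{lem:compact}
If no cut of $\Eset$ passes through all the cubes $D_1,\ldots,D_k$, then the same is true of $\Qscr(E)$ for some finite $E=E^\circ$ containing them. \qed
\end{lemma}

\section{Chains of cubes}\label{sec:chains}

A sequence of colors $e_1,\ldots,e_n$, any $d+1$ consecutive ones being distinct, defines a \emph{chain} of cubes $D_j=\{e_{j+1},\ldots,e_{j+d}\}$, $0\le j\le n-d$. The step $D_{j-1}\to D_j$ lies in the tunnel of the \emph{window} $A_j=\{e_{j+1},\ldots,e_{j+d-1}\}$. If the chain stays in one layer, then
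\[
 f_{D_j}-f_{D_{j-1}}=\lambda_j\,\omega_{A_j},\qquad \lambda_j=c(D_j)-c(D_{j-1}).
\]
So the step goes forward exactly when $\lambda_j>0$.

\begin{lemma}\label{lem:chain}
Let $D,D'$ be cubes in layer $k$. Let $t_1,\ldots,t_n$, $n\ge 2d$, be reals, any $d+1$ consecutive ones being distinct, which begin with the abscissas of $D$ and end with those of $D'$. Put $a^j=(t_{j+1},\ldots,t_{j+d-1})$. Suppose that, for some nonzero $\lambda_j$, the polynomials $f_j=f_D+\sum_{1\le i\le j}\lambda_i\omega_{a^i}$ satisfy $f_j(\infty)\in U_k$ and $f_{n-d}=f_{D'}$. Then $\Eset$ contains a chain from $D$ to $D'$ in layer $k$ whose abscissas and coefficients are arbitrarily close to the $t_i$ and $\lambda_j$.
\end{lemma}

\begin{proof}
Let $e_i$ be the point with abscissa $t_i$ on the curve $f_j+h_k$, for any $j$ with $j<i\le j+d$. The choice of $j$ does not matter, because $f_j-f_{j-1}$ vanishes at $a^j$. The first $d$ points form $D$ and the last $d$ form $D'$. Replace the remaining points by nearby points of $\Eset$ and use continuity.
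\end{proof}

\emph{In the rest of this section and in the next one, $(\sigma,\tau)$ is a cut of $\Eset$ that passes through a cube $I$ of layer $0$.}

\begin{lemma}\label{lem:box}
Let $B\subset\Eset$ have $d-1-k$ elements, and let $T_1,\ldots,T_k$ be disjoint open intervals avoiding the abscissas of $B$. These intervals can be shrunk to nonempty open intervals so that $\tau(B\cup\{e_1,\ldots,e_k\})$ is the same for all colors $e_j$ with $t_{e_j}\in T_j$.
\end{lemma}

\begin{proof}
Choose $n$ colors over each $T_j$. They form a grid with $(n-1)^k$ cells. By (C2), $\tau$ changes at most twice along each of the $kn^{k-1}$ grid lines. Each grid edge belongs to at most $2^{k-1}$ cells. So for large $n$ some cell has the same value of $\tau$ at all its corners. Applying (C2) to one coordinate after another, we see that $\tau$ has this value throughout the cell.
\end{proof}

Let $\Omega$ be the set of increasing tuples $a\in\Rset^{d-1}$ near which $\tau$ is constant and nonzero, and write $\tau(a)$ for this constant. If $\tau$ vanished on an open box, then by (C2) we could replace the colors one at a time by arbitrary ones. This would give $\tau\equiv0$, contrary to (C3). So, by Lemma~\ref{lem:box}, $\Omega$ is open and dense among increasing tuples.

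Let $K$ be the interior of the convex cone generated by the polynomials $\tau(a)\omega_a$, $a\in\Omega$. They span $V$, so $K$ is nonempty. The next lemma is our substitute for the natural order in the direction of a color.

\begin{lemma}\label{lem:order}
Let $D,D'$ lie in the same layer, and let $f_{D'}-f_D\in K$. If $\sigma(D)\ge0$, then $\sigma(D')>0$.
\end{lemma}

\begin{proof}
Write $v=f_{D'}-f_D$ as $\sum_{i=1}^m\mu_i\tau(b^i)\omega_{b^i}$, where $\mu_i>0$, $b^i\in\Omega$, and the $\omega_{b^i}$ span $V$. We may repeat this list many times and divide the coefficients accordingly. So we may assume that the partial sums, added to $f_D$, stay close to the segment $[f_D,f_{D'}]$, and hence have leading coefficients in the interval $U_k$ of the layer.

List the abscissas of $D$, then the \emph{blocks} $b^1,\ldots,b^m$, then the abscissas of $D'$. Move the entries of the blocks slightly, making them distinct from all other entries. By Lemma~\ref{lem:box}, applied to each window in turn, we can do this so that the value of $\tau$ on every window is constant for all choices of colors over small neighborhoods of these entries. The values on the blocks remain $\tau(b^i)$.

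To each window that is not a block, assign a small nonzero coefficient whose product with this value of $\tau$ is nonnegative. Since the blocks span $V$, a small correction of their coefficients $\mu_i\tau(b^i)$ makes the total sum equal to $v$ again. Lemma~\ref{lem:chain} now gives a chain from $D$ to $D'$. All its steps are ascending or neutral, and the steps along the blocks are ascending. Apply (C1).
\end{proof}

Let $R\subset V$ consist of the polynomials of degree $d-1$ or $d-2$ whose roots are all real and simple. This set is open, $R=-R$, and the multiples of the $\omega_a$ are dense in it. Furthermore,
\begin{equation}\label{eq:R}
 R\cap\ker u\ne\emptyset\qquad\text{for every } u\in V^*.
\end{equation}
This is clear if $u$ is a multiple of $\xi(\infty)$. Otherwise $u(\omega_a)$ is a nonconstant symmetric multi-affine function of $a$. It takes both signs, and so it vanishes somewhere on the connected set of increasing tuples.

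\begin{prop}\label{prop:linear}
There are a nonzero $u\in V^*$ and $b_0,\ldots,b_N\in[-\infty,+\infty]$, with $b_0=u(f_I)$, such that:
\begin{itemize}
\item[\rm(i)] $\tau(A)=\sgn u(\omega_A)$ whenever $u(\omega_A)\ne0$;
\item[\rm(ii)] $\sigma(D)=\sgn(u(f_D)-b_k)$ whenever $D$ is in layer $k$ and $u(f_D)\ne b_k$.
\end{itemize}
\end{prop}

\begin{proof}
Lemma~\ref{lem:order} with $D=D'=I$ shows that $0\notin K$. Hence some functional $u$ is positive on $K$, and nonnegative on all $\tau(a)\omega_a$. This gives (i) on $\Omega$. Any $A$ with $u(\omega_A)\ne0$ lies inside an arbitrarily small box whose corners are sets of colors with abscissas in $\Omega$, because $\Omega$ is open and dense. So (i) follows from (C2).

The closure $\overline K$ contains $R\cap\{u>0\}$, and hence $R\cap\ker u$. By~\eqref{eq:R}, the latter is a nonempty open subset of $\ker u$, and it is invariant under $f\mapsto-f$. Thus $\ker u\subset\overline K$, and $K=\{u>0\}$.

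Let $b_k$ be the infimum of $u(f_D)$ over the cubes $D$ of layer $k$ with $\sigma(D)\ge0$. Then (ii) follows from Lemma~\ref{lem:order}, and $\sigma(I)=0$ forces $b_0=u(f_I)$.
\end{proof}

\section{Cuts and symmetries of heights}\label{sec:sym}

Let $u\in V^*$ not be a multiple of $\xi(\infty)$. Let $Z(u)$ be the set of increasing tuples $a$ with $u(\omega_a)=0$.
\medskip

\noindent\textbf{Definition.} A function $h$ is \emph{$u$-symmetric} if $u(P_ah)$ has the same value for all $a\in Z(u)$.
\medskip

\noindent\textbf{Example 1.} Let $d=3$ and let $u(f)$ be the coefficient of $t$ in $f$. Then $\ker u$ is the fixed plane of the reflection $f(t)\mapsto f(-t)$, and $Z(u)$ consists of the pairs $(-x,x)$. We have $u(P_ah)=(h(x)-h(-x))/2x$. So $h$ is $u$-symmetric exactly when, up to a linear term, it is invariant under the color involution $t\mapsto-t$.
\medskip

\noindent\textbf{Example 2.} Let $u=\xi(\theta)$ with $\theta$ real. Every $a\in Z(u)$ contains $\theta$, so $u(P_ah)=h(\theta)$. Thus every function is $u$-symmetric.

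\begin{prop}\label{prop:sym}
If the functional $u$ of Proposition~\ref{prop:linear} is not a multiple of $\xi(\infty)$, then $h_1,\ldots,h_N$ are $u$-symmetric.
\end{prop}

\begin{proof}
Fix $k\ge1$ and $a\in Z(u)$. We show that $b_k+u(P_ah_k)=b_0$. Suppose not, and let $\varepsilon$ be the sign of $b_k+u(P_ah_k)-b_0$. The functional $u$ is nonzero on the polynomials of degree at most $d-2$. So there is such a polynomial $\phi$ with $u(\phi)$ strictly between $b_0$ and $b_k+u(P_ah_k)$.

Take the $d-1$ points over $a$ on the graph of $\phi$. The curve of level $c\in U_j$ through them has polynomial part $f=\phi-P_ah_j+c\,\omega_a$, and
\[
 u(f)-b_j=u(\phi)-u(P_ah_j)-b_j .
\]
This has sign $\varepsilon$ for $j=0$ and sign $-\varepsilon$ for $j=k$. Fix one such curve for each of these two values of $j$.

Since $\omega_a$ lies in the open set $R$, we can approximate the $d-1$ points by a set $A\subset\Eset$ with $\sgn u(\omega_A)=\varepsilon$. Add to $A$ a color near a further point of the first curve, or of the second one. We obtain cubes $D$ in layer $0$ and $D'$ in layer $k$, and for a close enough approximation Proposition~\ref{prop:linear} gives
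\[
 \tau(A)=\varepsilon,\qquad\sigma(D)=\varepsilon,\qquad\sigma(D')=-\varepsilon .
\]
The step $D\to D'$ goes forward. So $D\to D'$ is ascending if $\varepsilon=+$, and $D'\to D$ is ascending if $\varepsilon=-$. Both cases contradict (C1).
\end{proof}

\begin{theorem}\label{thm:rigid}
Let a cut of $\Eset$ pass through a cube $I$ of layer $0$. Then the functional $u$ of Proposition~\ref{prop:linear} is a multiple of $\xi(\theta)$ for some $\theta\in\Rset\cup\{\infty\}$. Every cube $J$ of layer $0$ through which the cut passes satisfies $f_J(\theta)=f_I(\theta)$.
\end{theorem}

\begin{proof}
Suppose that $u$ is not a multiple of $\xi(\infty)$. For $a\in Z(u)$, the functional $h\mapsto u(P_ah)$ is a nonzero signed measure $\mu_a$ supported on the entries of $a$. For $a,a'\in Z(u)$, the measure $\mu_a-\mu_{a'}$ is supported on at most $N$ points. By Proposition~\ref{prop:sym}, it annihilates $\exp(-t^2)$ times every polynomial of degree less than $N$. Hence it is zero.

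So all $\mu_a$ coincide, and a point $\theta$ of their support occurs in every $a\in Z(u)$. By~\eqref{eq:R}, the nonzero multiples of the $\omega_a$, $a\in Z(u)$, fill a nonempty open subset of $\ker u$. They all vanish at $\theta$, so $\ker u=\ker\xi(\theta)$.

The last assertion is Proposition~\ref{prop:linear}(ii) for $k=0$.
\end{proof}

\section{Non-extendable cubillages}\label{sec:main}

\begin{theorem}\label{thm:main}
{\rm(a)} For every odd $d\ge3$ there is a symmetric cubillage of dimension $d$ with disjoint cubes $I,I^\circ$ such that no cut passes through both.

{\rm(b)} For every even $d\ge2$ there is a symmetric cubillage of dimension $d$ with pairwise disjoint cubes $I,I^\circ,J$ such that no cut passes through all three.
\end{theorem}

\begin{proof}
We choose $I\subset\Eset$ in layer $0$ with positive abscissas. Then $I^\circ$ is in layer $0$, it is disjoint from $I$, and $f_{I^\circ}=f_I^\circ$.

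For odd $d$, take $f_I$ close to $q=1+t^{d-1}$. Here $q^\circ=-q$, and $q$ has no zero on $\Rset\cup\{\infty\}$. So $q$ and $q^\circ$ agree nowhere.

For even $d$, take $f_I$ close to $q=t+t^{d-1}$, and take $J$ disjoint from $I\cup I^\circ$ with $f_J$ close to $1$. Again $q^\circ=-q$. The polynomials $q$ and $q^\circ$ agree only at $t=0$, where their value is not $1$.

In both cases the limiting polynomials have no common value at any $\theta\in\Rset\cup\{\infty\}$. By compactness of the projective line, this persists for close enough approximations. By Theorem~\ref{thm:rigid}, no cut of $\Eset$ passes through all the chosen cubes. Apply Lemmas~\ref{lem:compact} and~\ref{lem:cub}.
\end{proof}

Together with Lemma~\ref{lem:ext}, this proves Conjecture~1.4 of~\cite{BFS} and shows that the theorem of~\cite{BFS} for odd rank is sharp.

\begin{corollary}\label{cor:BFS}
For every even $r\ge4$ there is a signotope of rank $r$ that is not $2$-extendable. For every odd $r\ge3$ there is one that is not $3$-extendable. In both cases it can be taken in $\mathbf C(m,r-1)$ for some $m$. \qed
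\end{corollary}

\section{Oriented matroids of arbitrary rank}\label{sec:om}

In odd rank, signotopes cannot give a counterexample with two points. We obtain one by gluing two cubillages whose colors allow incompatible directions. Gluing oriented matroids of equal rank is also the method of~\cite{RG}, where it is done by a connected sum.

\begin{theorem}\label{thm:om}
For every $r\ge4$ there is a uniform oriented matroid of rank $r$ with two disjoint hyperplanes $I_1,I_2$ such that, in any single-element extension, an element lying in the closures of both is a loop.
\end{theorem}

In topological terms, $I_1$ and $I_2$ are two vertices of a simple arrangement that no pseudohyperplane, old or new, can join.

\begin{proof}
Let $d=r-1\ge3$, and let $\Gamma$ be the closed smooth curve traced by the $\xi(\theta)$ in the projective space of $V^*$. The set of $T\in GL(V^*)$ with $\Gamma\cap T\Gamma=\emptyset$ is open. It is nonempty: for $d=3$ take two disjoint conics, and for $d\ge4$ count dimensions.

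Take two disjoint copies $\Eset_1,\Eset_2$ of $\Eset$, with cubes $I_1,I_2$ in their layers $0$. Put $\nu_e=\xi(t_e)$ for $e\in\Eset_1$, and $\nu_e=T\xi(t_e)$ for $e\in\Eset_2$. Avoiding countably many proper algebraic subsets, we choose $T$ in the above open set so that any $d$ of the vectors $\nu_e$ are independent.

Let $I_i\subseteq E_i\subset\Eset_i$ be finite sets. For a generic $w\in V$, consider the affine hyperplanes $\nu_e(f)=0$ for $e\in E_1$, and $\nu_e(f)=\nu_e(w)$ for $e\in E_2$. All vertices of this arrangement other than $0$ and $w$ are simple. So the dual tiling of the zonotope generated by the $\nu_e$ consists of parallelepipeds and of translates of the two zonotopes generated by $E_1$ and by $E_2$. The facets of these two zonotopes are parallelepipeds. Filling them with $\Qscr(E_1)$ and $T\Qscr(E_2)$ therefore gives a fine tiling.

By the Bohne--Dress theorem \cite[Theorem~2.2.13]{OM}, \cite{RGZ}, zonotopal tilings correspond to one-element liftings of the guiding configuration. Our tiling thus gives a uniform oriented matroid $\Mscr$ of rank $r$ on $E_1\cup E_2\cup\{g\}$. The contraction $\Mscr/g$ is realized by the $\nu_e$, and the restriction of $\Mscr$ to $E_i\cup\{g\}$ is $\Mscr(\Qscr(E_i))$.

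Suppose that each such $\Mscr$ has an extension by a non-loop $p$ in the closures of $I_1$ and $I_2$. By compactness we obtain a cut of $\Eset_1$ through $I_1$ and a cut of $\Eset_2$ through $I_2$. We also obtain signs $\chi(p,X)$ for all $(d-1)$-tuples $X$ in $\Eset_1\cup\Eset_2$. On every finite set they extend the chirotope of the $\nu_e$ by $p$, and on increasing tuples in $\Eset_i$ they agree, up to a fixed sign, with the function $\tau$ of the $i$-th cut.

The determinant of $u,\xi(a_1),\ldots,\xi(a_{d-1})$ is, up to a fixed sign, $u(\omega_a)$ times the Vandermonde determinant of $a$. So Proposition~\ref{prop:linear}(i) and Theorem~\ref{thm:rigid} give vectors $u_1,u_2$, representing points of $\Gamma$ and $T\Gamma$, such that
\begin{equation}\label{eq:chi}
 \chi(p,X)=\sgn\det(u_i,\nu_X)
\end{equation}
for all tuples $X$ in $\Eset_i$ with nonzero determinant.
\medskip

\noindent\textbf{Claim.} \emph{For $0\le k\le d-1$ there is a nonzero polynomial $G_k$ with the following property. If $X$ consists of $k$ colors of $\Eset_2$ and $d-1-k$ colors of $\Eset_1$, and $G_k$ is nonzero at their abscissas, then $\chi(p,X)=\sgn\det(u_1,\nu_X)\ne0$.}
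\medskip

For $k=0$ this is~\eqref{eq:chi}. To pass from $k$ to $k+1$, write $X=(B,b)$ with $b\in\Eset_2$. Let $u_1,u_1'$ span the tangent line of $\Gamma$ at $u_1$. We impose three conditions:
\[
 G_k(B,\cdot)\not\equiv0,\qquad\det(u_1,u_1',\nu_B)\ne0,\qquad\det(u_1,\nu_B,\nu_b)\ne0,
\]
where the free variable is the abscissa of a color of $\Eset_1$. Each of the curves $\Gamma$ and $T\Gamma$ spans $V^*$. So all three conditions hold outside the zero set of a nonzero polynomial, which we take as $G_{k+1}$.

Contract $B$, so that we work in a plane. By the second condition, the direction of the image of $\Gamma$ passes through that of $u_1$ with nonzero speed. By the first, we can choose $e^+,e^-\in\Eset_1$ with $G_k(B,e^\pm)\ne0$ whose lines are on the two sides of the line of $u_1$ and arbitrarily close to it. By the third, we may assume that the line of $b$ misses the narrow sector between them that contains $u_1$. By induction, $p$ and $u_1$ lie on the same side of $e^+$ and on the same side of $e^-$. Oriented matroids of rank two are realizable, so $p$ lies in this sector. Hence $p$ and $u_1$ lie on the same side of $b$, and the Claim follows.
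\medskip

Compare the case $k=d-1$ with~\eqref{eq:chi} for $i=2$. The functionals $T^{-1}u_1$ and $T^{-1}u_2$ have equal signs on a dense subset of the open set $R$. Hence the first vanishes on $R\cap\ker T^{-1}u_2$, and by~\eqref{eq:R} they are proportional. This contradicts $\Gamma\cap T\Gamma=\emptyset$.
\end{proof}

\section{Small examples}\label{sec:small}

If only extensions by a color have to be excluded, no layers are needed, and the color involution supplies about half of the required chains.

\begin{prop}\label{prop:small}
For every odd $d\ge3$ there is a regular symmetric cubillage of dimension $d$, with at most $4d^2+2d-4$ colors, that is not $2$-extendable.
\end{prop}

\begin{proof}
Take $H_c=ct^{d-1}$ for all $c$. Then all cubes lie in a single layer with $h_0=0$ and $U_0=\Rset$, the cubillages $\Qscr(E)$ are regular, and Lemmas~\ref{lem:cub}, \ref{lem:dense} and~\ref{lem:chain} remain valid.

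Measure arcs of $\Rset\cup\{\infty\}$ by the angle $\arctan t$, so that the total length is $\pi$. The points $\pm\tan\frac{(2j-1)\pi}{4d}$, $1\le j\le d$, divide this circle into $2d$ arcs of length $\pi/2d$. Enclose each of them in the interior of a slightly larger arc, of length less than $\pi/2$, with real endpoints $\alpha,\beta$. In the identity
\begin{multline*}
 (\alpha-\beta)^2(1+t^2)=(1+\beta^2)(t-\alpha)^2\\
 -2(1+\alpha\beta)(t-\alpha)(t-\beta)+(1+\alpha^2)(t-\beta)^2
\end{multline*}
all three terms are positive inside the larger arc. Indeed, $1+\alpha\beta$ is positive if this arc is a finite interval, and negative if it contains $\infty$. Raising the identity to the power $(d-1)/2$, we expand $q=(1+t^2)^{(d-1)/2}$ in the Bernstein basis $(t-\alpha)^j(t-\beta)^{d-1-j}$, $0\le j\le d-1$, with all $d$ terms positive inside the arc.

Choose $I\subset\Eset$ with abscissas close to the positive division points and with $f_I$ close to $-q/2$. Then $v=f_{I^\circ}-f_I$ is close to $q$. The abscissas of $I\cup I^\circ$ divide the circle into $2d$ open arcs; let $\Delta$ be one of them. List the abscissas of $I$, then $d-1$ distinct numbers near $\alpha$, then $d-1$ distinct numbers near $\beta$, then the abscissas of $I^\circ$. No entry lies in $\Delta$, and $d-1$ is even. So $\omega_a$ has constant sign on $\Delta$ for every window $a$.

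Give each window that meets $I\cup I^\circ$ a small coefficient making its term positive on $\Delta$. The other $d$ windows are close to the Bernstein basis. They can therefore be given coefficients such that all terms are positive on $\Delta$ and the sum is $v$. Lemma~\ref{lem:chain} yields a chain from $I$ to $I^\circ$, with $2d-2$ new colors, in which every difference $f_{D_j}-f_{D_{j-1}}$ is positive on $\Delta$.

Since $f^\circ(t)=-f(-t)$, the mirror image of this chain, traversed backward, is a chain from $I$ to $I^\circ$ with the same property for the arc $-\Delta$. The arcs form $d+1$ orbits under $t\mapsto-t$. Let $E$ consist of the colors of one chain for each orbit and of their mirror images. Then $|E|\le2d+2(d+1)(2d-2)=4d^2+2d-4$.

If $\Qscr(E)$ were 2-extendable, Lemma~\ref{lem:ext} would give a cut through $I$ and $I^\circ$ with $\tau(A)=\sgn\omega_A(\theta)$, where $\theta$ lies in one of the open arcs. Every step of the corresponding chain is ascending, so $\sigma(I^\circ)>0$ by (C1). This is a contradiction.
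\end{proof}

\noindent\textbf{Remark.} The examples of~\cite{BFS} in ranks up to 12 have $2r$ elements. We do not know whether $2r$ elements suffice in every even rank. Our proofs of Theorems~\ref{thm:main} and~\ref{thm:om} give no bound on the number of elements.

\end{document}
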